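# Fluxes, bundle gerbes and the ground state energy of a 2-Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The prequantum 2-Hilbert space of Bunk and Szabo consists of the finite-rank sections of a bundle gerbe, and it vanishes unless the Dixmier–Douady class is torsion. We admit sections of any rank, filter them by the operator norm of their field strength, and determine where this filtration starts. For every gerbe on a manifold of bounded geometry we estimate this ground state energy from both sides by an uncertainty principle. For the $k$-th power of a gerbe with flux $H\neq0$ on a closed manifold it grows like $k^{2/3}$, whereas finite-rank sections have energy at least linear in $k$. In dimensions three and four it is asymptotic to $\kappa\,(k\|H\|)^{2/3}$, for a universal constant $0.38<\kappa<4.37$. We work out the examples of closed strings and M5-branes on flat space, the 3-sphere and M-theory lifts of lens spaces.

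## 1 Introduction and summary

Closed strings in an $H$-flux and M5-branes in a $C$-field call for a version of quantisation that starts from a 3-form. Bunk and Szabo [1], together with Sämann [2], showed that the sections of a bundle gerbe form a 2-Hilbert space. It was later used to represent nonassociative magnetic translations [3]. Their sections have finite rank, so the 2-Hilbert space is zero for every non-torsion gerbe, including the basic gerbe on $S^3$.

Twisted Hilbert bundles of infinite rank exist for every Dixmier–Douady class [4–6]. They have been used with connections in [7–9], and W\*-categories provide a suitable inner product [10]. These constructions do not estimate the field strength $F_E$ of a section $E$, which is the difference between its curvature and the $B$-field. The Bianchi identity $\mathrm d_\nabla F_E=-H$ prevents $F_E$ from vanishing. In this paper we determine how small it can be.

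Let $\mathcal L$ be a gerbe with connection and flux $H$ on a connected Riemannian manifold $M$ of dimension $n\ge3$. Its *ground state energy* is
$$e(\mathcal L)=\inf\big\{\|F_E\| : E\text{ a non-zero smooth section of }\mathcal L\text{, of any rank}\big\}.$$

We say that $M$ has *bounded geometry at scale $r_0$* if it is complete and each $\exp_x$ maps the ball of radius $10r_0$ diffeomorphically onto $B(x,10r_0)$, changing lengths of tangent vectors by a factor of at most 2. Closed manifolds satisfy this for some $r_0>0$, and $\mathbb R^n$ does so with $r_0=\infty$. Put
$$\beta_H(r)=\sup_{x\in M}\ \inf\big\{\|B\| : \mathrm dB=H\text{ on }B(x,r)\big\},\qquad \Lambda_H=\inf_{0<r\le r_0}\big(\beta_H(r)+r^{-2}\big).$$

**Theorem 1.** *If $M$ has bounded geometry at scale $r_0$, then every gerbe with connection on $M$ satisfies*
$$\tfrac1{10}\,\Lambda_H\ \le\ e(\mathcal L)+r_0^{-2}\ \le\ C_n\,\Lambda_H .$$

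For a constant 3-form $\varphi$ on $\mathbb R^n$, let $c(\varphi)$ be the ground state energy of the gerbe with flux $\varphi$. Let $\kappa=c(\mathrm dx\wedge\mathrm dy\wedge\mathrm dz)$ on $\mathbb R^3$. A continuous 3-form on $M$ has *constant type* if there is a fixed $\varphi$ such that its value at each $x$ is $T^*\varphi$ for some similarity $T:T_xM\to\mathbb R^n$. Here a similarity is $t\ge0$ times a linear isometry, and $t$ may depend on $x$.

**Theorem 2.** *Let $M$ be closed, and put $c_H=\max_x c(H_x)$. Then $c_H\ge\kappa\|H\|^{2/3}$ and*
$$c_H\ \le\ \liminf_{k\to\infty}\frac{e(\mathcal L^k)}{k^{2/3}}\ \le\ \limsup_{k\to\infty}\frac{e(\mathcal L^k)}{k^{2/3}}\ \le\ (n+1)^{1/3}\,c_H .$$
*If $H$ has constant type, the limit exists and equals $c_H$. In particular, for every gerbe on a closed manifold of dimension three or four,*
$$\lim_{k\to\infty}\frac{e(\mathcal L^k)}{k^{2/3}}=\kappa\,\|H\|^{2/3},\qquad\text{where}\quad 18^{-1/3}\le\kappa\le2^{4/3}\sqrt3 .$$

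These energies are approached by simple sections with separable fibres. By contrast, if $H\ne0$, finite-rank sections of $\mathcal L^k$ have energy at least a positive constant times $k$. Thus for large $k$ the 2-Hilbert space of [1] misses all states of low energy, even when the gerbe is torsion or topologically trivial.

Several ideas are borrowed. Minimising the operator norm of the curvature underlies Gromov's K-area [11]; see [12–14] for Hilbert module and twisted versions. Assembling a sequence of bundles into a single one follows [12]. The closest analytic precedent is the theorem of Haagerup and Rørdam [15] that a Heisenberg pair of infinite multiplicity is a bounded perturbation of a commuting pair, developed further in [16–18]. Our Lemma 4.1 is a version for connections of the absorption arguments used there, which go back to Pełczyński [19]. The form of Theorem 1 is modelled on the Fefferman–Phong uncertainty principle [20]. To our knowledge, neither theorem has appeared before.

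Section 2 recalls the analogous problem for line bundles, and Section 3 sets up the filtered 2-Hilbert space. Section 4 shows how to glue local sections with almost no loss of energy, and Section 5 deduces Theorem 1. Sections 6 and 7 prove the asymptotic statements of Theorem 2. The bounds on $\kappa$ are derived among the examples in Section 8, and Section 9 lists what remains open.

### Glossary of notation

- *Smooth* always refers to the operator norm.
- For an operator-valued $p$-form, $\|\omega\|$ is the supremum of $\|\omega(v_1,\dots,v_p)\|$ over all points and all orthonormal $v_1,\dots,v_p$. For 1-forms $b$ we have $\|b\wedge b\|\le2\|b\|^2$ and $\|\mathrm d\chi\wedge b\|\le\|\mathrm d\chi\|\,\|b\|$.
- A unitary connection is written $\mathrm d+\mathrm iA$. Its curvature is $R(A)=\mathrm dA+\mathrm iA\wedge A$, and its gauge transforms are $A^u=uAu^{-1}+\mathrm i\,\mathrm du\,u^{-1}$.
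- $\mathcal I_\rho$ is the trivial gerbe with curving $\rho$, and $E^\infty=E\otimes\ell^2$.
- $B_r$ is the Euclidean ball of radius $r$ about the origin.
- $C_n$ denotes constants depending only on $n$.

## 2 Landau levels

The energy of a section $\psi$ of a prequantum line bundle $L$ is $\int|\nabla\psi|^2$. For $L^k$ the flux is of order one through discs of radius $k^{-1/2}$, and the ground state energy is of order $k$. Its leading coefficient is the minimum over $M$ of the lowest Landau level of the constant field at each point; see for instance [21].

For a gerbe, the field strength plays the role of $\nabla\psi$ [3]. The flux $kH$ is of order one through balls of radius $k^{-1/3}$, which suggests energies of order $k^{2/3}$. There is one essential difference. A wavefunction can be cut off and concentrated at the most favourable point. A non-zero section of a gerbe has constant rank, so it must be constructed everywhere. This is why a maximum appears in Theorem 2, and why we need a gluing theorem.

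## 3 The filtered 2-Hilbert space

### 3.1 Local picture

We describe $\mathcal L$ by a Deligne cocycle $(\mu_{ijk},a_{ij},B_i)$ on an open cover, with
$$a_{ij}+a_{jk}-a_{ik}=-\mathrm i\,\mu_{ijk}^{-1}\mathrm d\mu_{ijk},\qquad B_i-B_j=\mathrm da_{ij},\qquad H=\mathrm dB_i .$$
A *section* $E$ consists of smooth Hilbert bundles with unitary connection on the sets of the cover, together with smooth unitaries $\alpha_{ij}$ on the overlaps. In local trivialisations they obey
$$\alpha_{ij}\alpha_{jk}=\mu_{ijk}\,\alpha_{ik},\qquad A_i=A_j^{\alpha_{ij}}+a_{ij}.$$
Sections over open subsets are defined in the same way, and *non-zero* means that no fibre is zero.

For two sections the twists cancel in $\mathrm{Hom}(E,E')$. This is therefore an ordinary bundle of operators, with connection
$$\nabla V=\mathrm dV+\mathrm iA'V-\mathrm iVA .$$
For a unitary $u$ we have $\|\nabla u\|=\|A^u-A'\|$. The field strength $F_E=R(A_i)-B_i$ is a global 2-form with values in $\mathrm{End}(E)$.

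Connections on a fixed twisted bundle form an affine space. If $\nabla_2=\nabla_1+\mathrm ib$ and $\chi$ is a function, then $\nabla_1+\mathrm i\chi b$ has field strength
$$F=(1-\chi)F_1+\chi F_2+\mathrm d\chi\wedge b-\mathrm i\,\chi(1-\chi)\,b\wedge b. \tag{3.1}$$

On a ball, $\mathcal L$ is isomorphic to $\mathcal I_\rho$ for any primitive $\rho$ of $H$. A section is then a single 1-form $A$, with $F=R(A)-\rho$. Passing to another such trivialisation, with curving $\rho'$, replaces $A$ up to gauge by $A+\sigma$. Here $\sigma$ is any real 1-form with $\mathrm d\sigma=\rho'-\rho$.

### 3.2 Radial gauge

On a Euclidean ball let
$$(\mathsf K\omega)_y=\int_0^1t^{p-1}\,\iota_y\omega_{ty}\,\mathrm dt$$
be the Poincaré operator on $p$-forms. It satisfies $\mathrm d\mathsf K+\mathsf K\mathrm d=1$ in positive degrees and $\mathsf K^2=0$, and it commutes with linear pullbacks.

Trivialising by parallel transport along rays gives $\iota_yA_y=0$, and hence $A=\mathsf KR(A)$. If we choose $\rho=\mathsf KH$, this becomes $A=\mathsf KF$. Therefore
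$$\|A\|\le\tfrac12\,r\,\|F\|\ \text{ on }B_r,\qquad\quad \|A\|\le2r\,\|F\|\ \text{ on }B(x,r)\subset M, \tag{3.2}$$
where the second estimate uses normal coordinates and $r\le10r_0$.

Now let $\omega$ be any state on the algebra of bounded operators on the fibre. Then
$$\rho-\mathrm d\,\omega(A)=\omega\big(\mathrm iA\wedge A-F\big) \tag{3.3}$$
is a real primitive of $H$, of norm at most $\|F\|+2\|A\|^2$.

### 3.3 Simple sections and finite-rank sections

Let $\Gamma(M,\mathcal L)$ be the category of sections and bounded parallel morphisms. Its finite-rank objects form the category of [1].

Parallel transport around a loop at a base point $x_0$ is defined up to a phase. These holonomies generate a C\*-algebra $\mathcal A_E$, and the parallel endomorphisms of $E$ form its commutant. Hence $\Gamma(M,\mathcal L)$ is a W\*-category, and its completion is a categorified Hilbert space in the sense of [10]. The same holds for the full subcategories $\Gamma_\lambda(M,\mathcal L)$ of sections with $\|F_E\|\le\lambda$. They vanish for $\lambda<e(\mathcal L)$ and are non-zero for $\lambda>e(\mathcal L)$.

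Take a countable cover by coordinate balls. Trivialise $E$ on each ball by transporting from $x_0$ to the centre and then along rays. Each $\alpha_{ij}(x)$ is now a holonomy up to a phase. So is the transport along any path inside a ball, of which $A_i$ is the norm derivative. Thus the local data take values in $\mathcal A_E$ and generate it, and $\mathcal A_E$ is separable. This has two consequences.

First, applying an irreducible representation $\pi$ of $\mathcal A_E$ to the local data gives a section with field strength $\pi(F_E)$ and only scalar parallel endomorphisms. Hence *every non-zero $\Gamma_\lambda(M,\mathcal L)$ contains a simple section with separable fibre.*

Second, suppose that $\mathcal A_E$ has a tracial state $\tau$, as it does in finite rank. Then $\tau(A_i\wedge A_i)=0$, and $-\tau(F_E)=B_i-\mathrm d\tau(A_i)$ is a global primitive of $H$. Every such section of $\mathcal L^k$ therefore satisfies
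$$\|F_E\|\ \ge\ k\,\inf\{\|B\| : \mathrm dB=H\text{ on }M\}. \tag{3.4}$$
If $H\ne0$, the infimum is positive, by Stokes' theorem on a small 3-ball.

## 4 Gluing sections

### 4.1 Absorption

For sections $E,E'$ over the same open set, write $E\sim_aE'$ if there are smooth fibrewise isometries $E\to E'^\infty$ and $E'\to E^\infty$ whose covariant derivatives have norm at most $a$.

**Lemma 4.1.** *If $E\sim_aE'$, there is a smooth unitary $w:E^\infty\to E'^\infty$ with $\|\nabla w\|\le4a$.*

*Proof.* Put $X=E^\infty$ and $Y=E'^\infty$. There are parallel unitaries $X^\infty\cong X$ and $Y^\infty\cong Y$, so we have an isometry $v:X\to Y$ with $\|\nabla v\|\le a$. Let $p=vv^*$. The form $\nabla p$ is self-adjoint and off-diagonal with respect to $p$, and $(1-p)(\nabla p)p=(1-p)(\nabla v)v^*$. Hence $\|\nabla p\|\le a$.

The formula
$$S(x,y_1,y_2,\dots)=\big(vx+(1-p)y_1,\ py_1+(1-p)y_2,\ py_2+(1-p)y_3,\ \dots\big)$$
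defines a unitary $X\oplus Y^\infty\to Y^\infty$. Its covariant derivative sends $(x,y_1,y_2,\dots)$ to
$$\big((\nabla v)x,(\nabla p)y_1,(\nabla p)y_2,\dots\big)-\big((\nabla p)y_1,(\nabla p)y_2,\dots\big),$$
so $\|\nabla S\|\le2a$. This gives a unitary $X\oplus Y\to Y$ with derivative at most $2a$. By symmetry there is also such a unitary $X\oplus Y\to X$. Compose the first with the inverse of the second. ∎

### 4.2 Global picture

Let $M$ have bounded geometry at scale $r_0$, and let $s\le r_0$. Choose a maximal $s$-separated set $\{x_j\}$, and put $U_j=B(x_j,2s)$. The smaller balls $B(x_j,s)$ cover $M$.

**Proposition 4.2.** *Let $E_j$ be non-zero sections over $U_j$ with $\|F_{E_j}\|\le\lambda$, and let $a\ge2/s$. Suppose that on each overlap there is a smooth unitary $u:E_i\to E_j$ with $\|\nabla u\|\le a$. Then $e(\mathcal L)\le\lambda+C_na^2$.*

The unitaries are not required to satisfy any cocycle condition.

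*Proof.* If $U_i$ meets $U_j$, then $B(x_i,s/2)\subset B(x_j,9s/2)$. The balls $B(x_i,s/2)$ are disjoint, so comparing volumes shows that $U_j$ meets at most $N=36^n$ of the $U_i$, itself included. We can therefore colour the $U_j$ with $N$ colours so that balls of the same colour are disjoint.

Let $O_m$ be the union of the $U_j$ of colour $m$, and let $D_m$ be the section over $O_m$ given by the $E_j$. Let $O_m'$ be the union of the corresponding $B(x_j,s)$. Choose a smooth $\theta_m:M\to[0,\pi/2]$ supported in $O_m$, equal to $\pi/2$ on $O_m'$, with $\|\mathrm d\theta_m\|\le2/s\le a$.

Put $W_m=O_1'\cup\dots\cup O_m'$ and $a_m=6^{m-1}a$. We construct sections $G_m$ over $W_m$ such that
$$G_m\sim_{a_m}D_l\ \text{ on }W_m\cap O_l\ \text{ for all }l,\qquad \|F_{G_m}\|\le\lambda+12\sum_{l<m}a_l^2 .$$
Let $G_1$ be the restriction of $D_1$.

Given $G_{m-1}$, Lemma 4.1 provides a unitary $G_{m-1}^\infty\to D_m^\infty$ over $W_{m-1}\cap O_m$. Use it to glue these two twisted bundles into a twisted bundle $G_m$ over $W_m=W_{m-1}\cup(W_m\cap O_m)$. On the overlap the two connections $\nabla_1,\nabla_2$ differ by $\mathrm ib$, with $\|b\|\le4a_{m-1}$. Give $G_m$ the connection $(1-\chi)\nabla_1+\chi\nabla_2$, where $\chi=\sin^2\theta_m$. This is smooth on $W_m$, because each coefficient vanishes near the points where its connection is undefined.

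By (3.1), the bound on the field strength increases by at most
$$a\|b\|+\tfrac12\|b\|^2\le12\,a_{m-1}^2 .$$

Now fix $l$. We have isometries $V_1:G_m\to D_l^\infty$ over $W_{m-1}\cap O_l$ and $V_2:G_m\to D_l^\infty$ over $W_m\cap O_m\cap O_l$. For the new connection their derivatives are at most $a_{m-1}+\|b\|\le5a_{m-1}$. Then
$$V=(\cos\theta_m\,V_1,\ \sin\theta_m\,V_2)$$
is a smooth isometry into $D_l^\infty\oplus D_l^\infty\cong D_l^\infty$ over all of $W_m\cap O_l$. It satisfies $\|\nabla V\|\le a+5a_{m-1}\le a_m$. The same formula patches the isometries $D_l\to G_m^\infty$.

This completes the induction, and $G_N$ is a non-zero section over $M$ with the required bound. ∎

## 5 An uncertainty principle

We now prove Theorem 1.

For the lower bound, suppose that a non-zero section has $\|F\|\le\lambda$ with $\lambda>0$. Put $r=\min(r_0,\lambda^{-1/2})$. By (3.2) and (3.3),
$$\beta_H(r)\le\lambda+8\lambda^2r^2\le9\lambda .$$
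Since $r^{-2}\le\lambda+r_0^{-2}$, we obtain $\Lambda_H\le10(\lambda+r_0^{-2})$.

For the upper bound, take $r\le r_0$ and $\mu>\beta_H(r)+r^{-2}$. Use the cover of Section 4.2 with $s=\frac16\mu^{-1/2}$. On $B(x_j,6s)\subset B(x_j,r)$ choose a primitive $\rho$ of $H$ with $\|\rho\|\le\mu$. The 1-form $A=0$ is a rank one section $E_j$ of $\mathcal I_\rho\cong\mathcal L$, and $\|F_{E_j}\|\le\mu$.

If $U_i$ meets $U_j$, then $U_i\subset B(x_j,6s)$. Over $U_i$ the line bundle $\mathrm{Hom}(E_i,E_j)$ has curvature of norm at most $2\mu$. By (3.2) it has a unit section with $\|\nabla u\|\le8s\mu\le2/s$. Proposition 4.2 with $a=2/s=12\sqrt\mu$ gives $e(\mathcal L)\le C_n\mu$. As $r_0^{-2}\le\mu$, this completes the proof. ∎

In particular, sections of finite energy exist exactly when $H$ has uniformly bounded primitives on balls of some fixed radius. The primitive $\mathsf KH$ shows that $\beta_H(r)\le6r\|H\|$. Choosing $r=\min(r_0,\|H\|^{-1/3})$ then gives
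$$e(\mathcal L)\le C_n\big(\|H\|^{2/3}+r_0^{-2}\big). \tag{5.1}$$

## 6 Constant flux

Let $\varphi$ be a constant 3-form on $\mathbb R^n$ and $\rho_\varphi=\mathsf K\varphi$. The number $c(\varphi)=e(\mathcal I_{\rho_\varphi})$ is finite by (5.1). Pullbacks and tensor products of sections give
$$c(T^*\varphi)\le\|T\|^2c(\varphi),\qquad c(\varphi+\varphi')\le c(\varphi)+c(\varphi'),$$
for any linear map $T$ between Euclidean spaces. Hence $c(T^*\varphi)=t^2c(\varphi)$ for a similarity of ratio $t$.

Restricting to 3-planes and pulling back along orthogonal projections onto them gives
$$\kappa\|\varphi\|^{2/3}\ \le\ c(\varphi)\ \le\ \kappa\sum_{i<j<l}|\varphi_{ijl}|^{2/3} \tag{6.1}$$
in any orthonormal basis. Thus $c$ is continuous, and $c(\varphi)=\kappa\|\varphi\|^{2/3}$ for decomposable $\varphi$.

Let $c_{\rm loc}(\varphi)\le c(\varphi)$ be the supremum over $r$ of the ground state energies of $\mathcal I_{\rho_\varphi}$ on $B_r$. To use Proposition 4.2 without losing a constant factor, we need almost optimal sections that are almost invariant under Euclidean motions. We will obtain them as direct sums over all motions. Such sums are smooth only if derivatives are bounded uniformly, so we start with a regularisation.

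### 6.1 Smoothing

Write $\rho=\rho_\varphi$. Let $\psi_\delta$ be a standard even, non-negative mollifier supported in $B_\delta$.

**Lemma 6.1.** *Fix $\varphi$ and $r,\lambda,\varepsilon>0$. Let $A$ be a section over $B_{r+1}$ with $\|R(A)-\rho\|\le\lambda$. Then on $B_r$ there are a smooth unitary $u$ and a smooth self-adjoint 1-form $A'$ with*
$$\|A'-A^u\|\le\varepsilon,\qquad\|R(A')-\rho\|\le\lambda+\varepsilon .$$
*The form $A'$ and each of its derivatives are bounded by constants independent of $A$ and of the fibre.*

*Proof.* In radial gauge, $\|A\|$ and $\|\mathrm dA\|$ are at most some $Q=Q(\varphi,r,\lambda)$. Let $\delta\le\frac12$. Cartan's formula for translations gives, on $B_{r+1/2}$,
$$A-\psi_\delta*A=\mathrm d\xi+b,$$
where
$$\xi_x=\int\!\!\int_0^1\psi_\delta(y)\,\iota_yA_{x-ty}\,\mathrm dt\,\mathrm dy$$
and $b$ is the same integral with $\mathrm dA$ in place of $A$. Hence $\|\xi\|,\|b\|\le\delta Q$ and $\|\mathrm d\xi\|\le3Q$.

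For $u=\mathrm e^{\mathrm i\xi}$ we have
$$\tilde A:=A^u=uAu^{-1}-\int_0^1\mathrm e^{\mathrm it\xi}\,\mathrm d\xi\,\mathrm e^{-\mathrm it\xi}\,\mathrm dt .$$
This differs from $A-\mathrm d\xi$ by at most $2\|\xi\|\|A\|+\|\xi\|\|\mathrm d\xi\|$. Therefore
$$\|\tilde A-\psi_\delta*A\|\le\delta(Q+5Q^2).$$
The form $\psi_\delta*A$ has Lipschitz constant at most $C_nQ/\delta$. So $\tilde A$ varies by $O(\delta)$ on balls of radius $\eta=\delta^2$, with a constant depending only on $n$ and $Q$.

Set $A'=\psi_\eta*\tilde A$. Then $\|A'-\tilde A\|=O(\delta)$, and
$$\big(\psi_\eta*R(\tilde A)-R(A')\big)_x=\mathrm i\int\psi_\eta(y)\,(\tilde A_{x-y}-A'_x)\wedge(\tilde A_{x-y}-A'_x)\,\mathrm dy=O(\delta^2).$$
The coefficients of $\rho$ are linear, so $\psi_\eta*\rho=\rho$. Hence $\|R(A')-\rho\|\le\lambda+O(\delta^2)$.

Choose $\delta$ small in terms of $n$, $Q$ and $\varepsilon$. The derivatives of $A'$ are then bounded in terms of $\eta$ and $Q$. ∎

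Gauge transformations can be regularised as well. Suppose that $A_1,A_2$ and their derivatives obey fixed bounds on $B_{r+1}$, and that a smooth unitary $w$ satisfies $\|A_1^w-A_2\|\le\varepsilon$. Then $w$ has a fixed Lipschitz bound.

Put $z=\psi_\eta*w$. On $B_r$ we have $z=w+O(\eta)$ and $\nabla z=\psi_\eta*\nabla w+O(\eta)$. For $\eta$ small in terms of $\varepsilon$ and the fixed bounds, $z$ is therefore invertible, with
$$\|z\|\le1,\qquad\|z^*z-1\|\le\tfrac12,\qquad\|\nabla z\|\le2\varepsilon .$$
The binomial series gives $\|\nabla(z^*z)^{-1/2}\|\le\sqrt2\,\|\nabla(z^*z)\|\le4\sqrt2\,\varepsilon$. Thus the unitary $w'=z(z^*z)^{-1/2}$ satisfies
$$\|A_1^{w'}-A_2\|\le9\varepsilon, \tag{6.2}$$
and each of its derivatives obeys a bound independent of $w$.

### 6.2 Almost invariant sections

Let $\mathsf G$ be the group of Euclidean motions preserving $\varphi$. For $\gamma\in\mathsf G$ put $\sigma_\gamma=\mathsf K(\rho-\gamma^*\rho)$. If $A$ is a section of $\mathcal I_\rho$, then so is $\gamma^*A+\sigma_\gamma$, and its field strength is the pullback of that of $A$. The form $\gamma^*\sigma_\zeta+\sigma_\gamma-\sigma_{\zeta\gamma}$ is closed, so these operations compose up to scalar gauge transformations.

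**Proposition 6.2.** *For $r\ge1$ and $\varepsilon>0$ there is a non-zero section $A$ over $B_{8r}$ with $\|R(A)-\rho\|\le c_{\rm loc}(\varphi)+\varepsilon$ and the following property. For every $\gamma\in\mathsf G$ with $|\gamma(0)|\le4r$ there is a smooth unitary $u_\gamma$ on $B_{3r}$ such that*
$$\|(\gamma^*A+\sigma_\gamma)^{u_\gamma}-A\|\le\varepsilon .$$

*Proof.* For each $m\in\mathbb N$ choose a non-zero section $A_m$ over $B_m$, with fibre $\mathcal V_m$ and energy at most $c_{\rm loc}(\varphi)+\varepsilon/2$. For $\zeta\in\mathsf G$ and all large $m$, the section $\zeta^*A_m+\sigma_\zeta$ is defined on $B_{8r+1}$. Lemma 6.1, with error $\varepsilon/20$, turns it into a 1-form $A_{\zeta,m}$ on $B_{8r}$. The derivative bounds do not depend on $\zeta$ or $m$.

Let $|\gamma(0)|\le4r$, so that $\gamma(B_{3r+1})\subset B_{8r}$. On $B_{3r+1}$, both $\gamma^*A_{\zeta,m}+\sigma_\gamma$ and $A_{\zeta\gamma,m}$ lie within $\varepsilon/20$ of gauge transforms of $(\zeta\gamma)^*A_m+\sigma_{\zeta\gamma}$. By (6.2) there are unitaries $w_{\zeta,\gamma,m}$ on $B_{3r}$, with uniform derivative bounds, such that
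$$\big\|(\gamma^*A_{\zeta,m}+\sigma_\gamma)^{w_{\zeta,\gamma,m}}-A_{\zeta\gamma,m}\big\|\le\varepsilon .$$
For the finitely many $m$ where these objects are undefined, set the 1-forms equal to $0$ and the unitaries equal to $1$.

Let $\mathcal V$ be the ultraproduct of the $\mathcal V_m$ along a non-principal ultrafilter. Bounded sequences of operators act on $\mathcal V$ through a unital \*-homomorphism that ignores finitely many terms. Because derivatives of every order are uniformly bounded, our sequences define smooth forms $A_\zeta$ and smooth unitaries $w_{\zeta,\gamma}$ acting on $\mathcal V$. They obey the same estimates.

For the same reason $A=\bigoplus_{\zeta\in\mathsf G}A_\zeta$ is smooth. Let $u_\gamma$ map the summand $\zeta$ to the summand $\zeta\gamma$ by $w_{\zeta,\gamma}$. ∎

As a first application take $r=s=1/\varepsilon$ in Section 4.2 with $M=\mathbb R^n$, and let $E_j$ be the translate of $A$ centred at $x_j$. Overlapping balls differ by translations of length less than $4r$, so the $u_\gamma$ supply the unitaries needed in Proposition 4.2, with $a=2\varepsilon$. Hence $c(\varphi)\le c_{\rm loc}(\varphi)+\varepsilon+4C_n\varepsilon^2$ for all small $\varepsilon$, and so
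$$c_{\rm loc}(\varphi)=c(\varphi). \tag{6.3}$$

## 7 The semiclassical limit

Let $(M,g)$ be closed and put $g_k=k^{2/3}g$. The ground state energy of $\mathcal L^k$ with respect to $g_k$ is $k^{-2/3}e(\mathcal L^k)$, and $g_k$ has bounded geometry at a scale tending to infinity. Throughout this section, balls and norms refer to $g_k$.

In normal coordinates about $x$, on a ball of fixed radius, $g_k$ converges to the Euclidean metric and $kH$ converges to the constant form $H_x$. The convergence is uniform in $x$ and in the orthonormal frame.

### 7.1 Lower bound

Suppose that along a subsequence $\mathcal L^k$ has non-zero sections of energy at most $\lambda$. Fix $x$ and $r$, and restrict them to $B(x,r)$. With the curving $\mathsf K(kH)$ they become 1-forms $A_k$ on $B_r$. Since $\mathsf K(kH)\to\rho_{H_x}$ uniformly,
$$\|R(A_k)-\rho_{H_x}\|\le\lambda+o(1)$$
in the Euclidean norm. As $r$ is arbitrary, $c_{\rm loc}(H_x)\le\lambda$. By (6.3),
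$$\liminf_{k\to\infty}k^{-2/3}e(\mathcal L^k)\ge c_H .$$

### 7.2 Upper bound

**Proposition 7.1.** *Suppose that $H=H_1+\dots+H_q$, where the $H_l$ are continuous 3-forms of constant type, not necessarily closed. Then*
$$\limsup_{k\to\infty}k^{-2/3}e(\mathcal L^k)\ \le\ \lambda_0:=\max_x\sum_lc(H_{l,x}).$$

*Proof.* We may assume that $H_l$ has type $\varphi_l\ne0$, scaled so that the ratios $t_l(x)$ of the similarities are at most 1. The functions $t_l$ are continuous, and $c(H_{l,x})=t_l(x)^2c(\varphi_l)$.

Fix $\varepsilon\in(0,1)$ and $r=1/\varepsilon$. Let $A^l$ be the section given by Proposition 6.2 for $\varphi_l$. Let these sections act on separate factors of the tensor product of their fibres, so that they commute.

Use the cover of Section 4.2 with $s=r$. At each centre $x_j$ choose an orthonormal frame, and similarities $T_{jl}$ of $\mathbb R^n$ with $H_{l,x_j}=T_{jl}^*\varphi_l$ in this frame. In the resulting normal coordinates on $B(x_j,7r)$, put
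$$\rho_j=\mathsf K(kH),\qquad\hat A_j=\sum_lT_{jl}^*A^l .$$
This defines a section $E_j$ of $\mathcal L^k\cong\mathcal I_{\rho_j}$, with field strength
$$\sum_lT_{jl}^*\big(R(A^l)-\rho_{\varphi_l}\big)+\big(\rho_{H_{x_j}}-\rho_j\big).$$
Its norm is at most $\lambda_0+q\varepsilon+o(1)$, uniformly in $j$.

We claim that for large $k$, whenever $U_i$ meets $U_j$, there is a smooth unitary $E_j\to E_i$ over $U_i$ with derivative at most $(q+1)\varepsilon$. Suppose not, and choose offending pairs along a sequence $k\to\infty$. After passing to a subsequence we may assume the following.

- The centres $x_i,x_j$ converge to a point $x$, and their frames, normalised for $g$, converge.
- The similarities converge: $T_{il}\to T_l$ and $T_{jl}\to T_l'$. Both limits have ratio $t_l(x)$.
- The coordinate changes $\tau_k$ from chart $i$ to chart $j$ converge in $C^1$ on $\overline{B_{2r}}$ to a Euclidean motion $\tau$ with $|\tau(0)|\le4r$. Its linear part relates the two limiting frames.

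By continuity of $H_l$ we have $T_l^*\varphi_l=\tau^*T_l'^*\varphi_l$. If $t_l(x)>0$, then $\gamma_l=T_l'\,\tau\,T_l^{-1}$ is a Euclidean motion preserving $\varphi_l$, with $|\gamma_l(0)|\le4r$. If $t_l(x)=0$, put $\gamma_l=1$. In both cases $T_l'\tau=\gamma_lT_l$.

In chart $i$, with curving $\rho_i$, the sections $E_i$ and $E_j$ are represented by
$$\hat A_i\qquad\text{and}\qquad\tau_k^*\hat A_j+\mathsf K(\rho_i-\tau_k^*\rho_j).$$
These forms converge uniformly on $\overline{B_{2r}}$ to
$$\sum_lT_l^*A^l\qquad\text{and}\qquad\sum_lT_l^*\big(\gamma_l^*A^l+\sigma_{\gamma_l}\big),$$
respectively. The fixed unitary $\bigotimes_lT_l^*u_{\gamma_l}$ transforms the second limit to within $q\varepsilon$ of the first. For large $k$ it therefore has derivative at most $(q+1)\varepsilon$ as a map $E_j\to E_i$. This contradiction proves the claim.

Proposition 4.2 now applies with $a=(q+1)\varepsilon\ge2/r$, and gives
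$$\limsup_{k\to\infty}k^{-2/3}e(\mathcal L^k)\le\lambda_0+q\varepsilon+C_n(q+1)^2\varepsilon^2 .$$
Let $\varepsilon\to0$. ∎

If $H$ has constant type, we take $q=1$, and the limit is $c_H$. In dimensions three and four all 3-forms are decomposable, and those of unit norm form a single $\mathsf O(n)$-orbit. So $H$ always has constant type there, and $c_H=\kappa\|H\|^{2/3}$. In any dimension, $c_H\ge\kappa\|H\|^{2/3}$ follows from (6.1).

For general $H$, fix $\delta>0$. As $M$ has covering dimension $n$, it has a finite open cover $\{O_j\}$ of multiplicity at most $n+1$ with the following property. Each $O_j$ carries an orthonormal coframe in which the coefficients of $H$ differ by at most $\delta$ from their values at one point of $O_j$.

Let $\Phi_j$ be the form on $O_j$ with those constant coefficients, and let $\{f_j\}$ be a subordinate partition of unity. Then
$$H=\sum_jf_j\Phi_j+\sum_{j,I}f_j\,h_{jI}\,\vartheta_j^I,\qquad|h_{jI}|\le\delta,$$
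where the $\vartheta_j^I$ are the basis 3-forms of the coframe. Every summand has constant type. Hölder's inequality gives $\sum_jf_j^{2/3}\le(n+1)^{1/3}$, so
$$\lambda_0\le(n+1)^{1/3}c_H+(n+1)\tbinom n3\,\kappa\,\delta^{2/3}.$$
Letting $\delta\to0$ completes the proof of Theorem 2, apart from the numerical bounds on $\kappa$, which are derived in Section 8.1.

The following table compares the two levels of quantisation.

| Structure | Geometric quantisation | 2-plectic quantisation |
|---|---|---|
| State | Section $\psi$ of $L^k$ | Section $E$ of $\mathcal L^k$ |
| Energy | $\int\lvert\nabla\psi\rvert^2$ | $\lVert F_E\rVert$ |
| Length scale | $k^{-1/2}$ | $k^{-1/3}$ |
| Ground state energy | of order $k$ | of order $k^{2/3}$ |
| Local model | Lowest Landau level | $c(\varphi)$ |
| Governing point | Minimum over $M$ | Maximum over $M$ |

## 8 Examples

### 8.1 $H$-flux on $\mathbb R^3$

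Let $H=\mathrm dx\wedge\mathrm dy\wedge\mathrm dz$. By Stokes' theorem, any primitive of $H$ near $\overline{B_r}$ has norm at least $r/3$. Hence, by (3.4), no non-zero finite-rank section has bounded field strength.

For a section of any rank with $\|F\|\le\lambda$, equations (3.2) and (3.3) give
$$\tfrac13r\le\lambda+\tfrac12\lambda^2r^2\qquad\text{for all }r>0 .$$
Choosing $r=\sqrt{2/\lambda}$ yields $\lambda^3\ge1/18$. Thus $\kappa\ge18^{-1/3}$.

For the upper bound we construct a section directly. Fix $h>0$, and let $N$ be the line bundle on $\mathbb R^2$ with connection form $\nu=\frac h2(x\,\mathrm dy-y\,\mathrm dx)$. The coherent states
$$\Psi_{(x,y)}(x',y')=\sqrt{\tfrac h{2\pi}}\,\exp\!\Big(-\tfrac h4\big((x-x')^2+(y-y')^2\big)-\tfrac{\mathrm ih}2(x'y-y'x)\Big)$$
form a smooth unit section of $N\otimes \mathrm L^2(\mathbb R^2)$. We have
$$\nabla_{\partial_x}\Psi=-\tfrac h2\big((x-x')+\mathrm i(y-y')\big)\Psi,$$
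which has squared norm $h/2$. The same value is obtained in every unit direction.

So $\Psi$ and its complex conjugate show that $N\sim_{\sqrt{h/2}}I$, where $I$ is the trivial flat line bundle. By Lemma 4.1 there are an operator-valued 1-form $b$ on $\mathbb R^2$ and a unitary $w$ with
$$b^w=\nu,\qquad R(b)=h\,\mathrm dx\wedge\mathrm dy,\qquad\|b\|^2\le8h .$$
This is a form of the Haagerup–Rørdam theorem [15].

Choose a smooth $\chi:[0,h]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $h$, with $|\chi'|\le1/h+\delta$ and $|h\chi(s)-s|\le\delta$. On the slab $z=jh+s$, with $j\in\mathbb Z$ and $s\in[0,h]$, put
$$A=j\nu+\chi(s)\,b .$$
Since $(j\nu+b)^w=(j+1)\nu$, the slabs glue to a smooth section of $\mathcal I_\rho$ with $\rho=z\,\mathrm dx\wedge\mathrm dy$. Its field strength is
$$F=(h\chi-s)\,\mathrm dx\wedge\mathrm dy-\mathrm i\,\chi(1-\chi)\,b\wedge b+\chi'\,\mathrm dz\wedge b .$$

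The first two terms together have norm at most $4h+\delta$, and the last has norm at most $(1/h+\delta)\sqrt{8h}$. Every unit bivector in $\mathbb R^3$ has the form $\cos\theta\,\partial_x\wedge\partial_y+\sin\theta\,\partial_z\wedge v$ with $v$ a horizontal unit vector. The Cauchy–Schwarz inequality therefore gives
$$\|F\|^2\le16h^2+8/h+O(\delta).$$
Taking $h=4^{-1/3}$ and $\delta\to0$ gives $\kappa^2\le12\cdot4^{1/3}$, that is, $\kappa\le2^{4/3}\sqrt3$.

### 8.2 M5-branes on flat space

The $C$-field on $\mathbb R^3\times\mathbb R^3$ considered in [1] is $2\pi$ times the sum of the two volume forms. Take the tensor product of sections of energy at most $\lambda$ on the two factors. For orthonormal vectors $u=(u_1,u_2)$ and $v=(v_1,v_2)$,
$$\|F(u,v)\|\le\lambda\big(|u_1||v_1|+|u_2||v_2|\big)\le\lambda .$$
Together with (6.1), this shows that the ground state energy is exactly $(2\pi)^{2/3}\kappa$. It is the same as for a single copy of $\mathbb R^3$.

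### 8.3 The 3-sphere and M-theory lifts of lens spaces

The basic gerbe on the unit sphere $S^3$ has $H=\mathrm{vol}/\pi$. None of its positive powers has a non-zero finite-rank section. Theorem 2 gives
$$e(\mathcal L^k)=\big(\kappa+o(1)\big)\,(k/\pi)^{2/3}.$$
More generally, the Cartan 3-form of a compact simple Lie group with bi-invariant metric has constant type. The limit in Theorem 2 therefore exists for all these WZW backgrounds.

The torsion gerbe $\mathcal L_p$ on $\mathbb L_p\times S^1$ constructed in [1] has non-zero flux and admits finite-rank sections. By (3.4), such sections of $\mathcal L_p^k$ have energy at least a positive constant times $k$. The manifold is four-dimensional, so
$$e(\mathcal L_p^k)=\big(\kappa+o(1)\big)\,(k\|H\|)^{2/3}$$
for any metric. For large $k$, all sections near the ground state energy thus have infinite rank, and their holonomy algebras have no tracial state.

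## 9 Open problems

We have not determined the exact value of $\kappa$, nor whether the infimum defining $e(\mathcal L)$ is attained by a smooth section.

When $n\ge5$ and $H$ does not have constant type, Theorem 2 leaves a gap of a factor $(n+1)^{1/3}$, and we do not know whether the limit exists. Closing this gap by our method would require almost optimal sections that vary continuously with the constant form $\varphi$.

Finally, the energy depends on a choice of metric, as the Landau Hamiltonian does. In ordinary quantisation, projecting onto the lowest Landau level is a substitute for choosing a polarisation. It would be interesting to know whether the lowest non-zero levels $\Gamma_\lambda(M,\mathcal L^k)$ can play this role in 2-plectic quantisation.
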